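\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notationassumptions}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\title{Single-fold definitions of all c.e.\ subsets of rings of functions}
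\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen theorems of Miller and Shlapentokh as follows.
\begin{enumerate}
\item Let $R$ be a finitely generated integral domain, of any characteristic, which is not algebraic over its prime ring. Then every c.e.\ subset of $R^n$ has a single-fold Diophantine definition over $R$.
\item The same is true for every subring of a ring of $\calS$-integers of a function field, provided it contains a non-constant element and its fraction field is finitely generated. This covers polynomial rings in any finite positive number of variables over subrings of number fields, and all rings of $\calS$-integers over finitely generated fields of constants.
\item Finite generation cannot be omitted. Over the polynomial ring over the real algebraic numbers, every c.e.\ set has a definition with two witnesses for each element, but the set of squares has no single-fold definition.
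\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Davis, Putnam, Robinson and Matiyasevich identifies the computably enumerable (c.e.) sets of integers with the projections of solution sets of polynomial equations. It says nothing about the size of the fibers of these projections. This paper studies the fibers when the integers are replaced by a ring of functions.

\begin{definition}
Let $R$ be a commutative ring and let $f\in R[\bar A,\bar X]$. A \emph{witness} for $\bar a\in R^n$ is a tuple $\bar x$ from $R$ with $f(\bar a,\bar x)=0$. We call $f$ a \emph{Diophantine definition} of the set of tuples that have a witness. The definition is \emph{finite-fold} if every tuple has finitely many witnesses, and \emph{single-fold} if every tuple has at most one.
\end{definition}

Matiyasevich \cite{Mat77} showed that c.e.\ sets of natural numbers have single-fold exponential Diophantine definitions. Exponentiation was eliminated only recently, in a preprint of OpenAI \cite{OA26}, and Cantone and Omodeo \cite{CO26} have simplified the proof. In these results the witnesses range over $\N$.

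For rings of functions, Davis and Putnam \cite{DP63} defined the c.e.\ sets of integers over $\Z[T]$, and Denef \cite{Den78} showed that all c.e.\ subsets of $\Z[T]$ are Diophantine. Denef's theorem was extended by Zahidi \cite{Zah00} to coefficients in rings of integers of totally real number fields. Demeyer extended it to coefficients in finite fields \cite{Dem07} and in computable subrings of number fields \cite{Dem10}. Miller and Shlapentokh \cite{MS} took up the question of the number of witnesses. In characteristic $0$ they obtained
\begin{itemize}
\item single-fold definitions of c.e.\ sets \emph{of integers}, over polynomial rings and over rings $O_{K,\calS}$ of $\calS$-integers of function fields;
\item \emph{finite-fold} definitions of all c.e.\ sets over $O_k[T]$, where $O_k$ is the ring of integers of a \emph{totally real} number field;
\item definitions of all c.e.\ sets over $O_{K,\calS}$ when the constant field is a number field, with no control of the witnesses.
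\end{itemize}
These results suggest a common strengthening.

\begin{question}
Does every c.e.\ set have a single-fold definition over $O_k[T]$, for every number field $k$, and over $O_{K,\calS}$? Does this hold over all finitely generated domains?
\end{question}

The theorem over $\N$ does not settle this, because one must also define an enumeration of the ring with unique witnesses. In characteristic $0$ the papers above do this by representing polynomials by quadratic forms, and such representations are not unique. We know of no earlier positive answer even for $\Z[T]$.

Our main result, Theorem \ref{thm:main}, is that \emph{every c.e.\ set has a single-fold definition over every subring of a ring $O_{K,\calS}$ which contains a non-constant element and has a finitely generated fraction field}. There is no restriction on the characteristic or on the transcendence degree. This answers the first part of the question. It also answers the second part for all infinite finitely generated domains except the subrings of number fields. For those rings, including the ring $\Z$ with witnesses of either sign, our method gives nothing and we leave the question open.

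In Sections \ref{sec:zero} and \ref{sec:p} we obtain single-fold arithmetic inside the ring. In Section \ref{sec:one} we show that evaluation of polynomials in one variable is single-fold. In characteristic $0$ these steps need no assumption on the constants. In Section \ref{sec:main} we pass to several variables and prove the main theorem. In Section \ref{sec:alg} we show that the theorem fails without finite generation, over a ring where its finite-fold version still holds. The theorem of \cite{OA26} is used only in positive characteristic.

Several of our tools are borrowed. Pell equations are used to define integers and powers as in \cite{DP63, Shl90, Dem10}. Determining an element by a congruence and a bound is Shlapentokh's weak vertical method \cite{Shl06}. Root-of-unity polynomials and their density are due to Demeyer \cite{Dem10}, and Lemma \ref{le:cyclo} adapts a norm argument of \cite{MS}. Our counts of zeros of differentials follow the proof of the Mason--Stothers inequality \cite{Mas84}. Further credits are given where they apply. Our main departure from earlier work is that we never define a valuation ring or a degree function. Instead we use congruences whose modulus depends on the unknown and is automatically larger than it.

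\section{Function Fields and Rings}
\label{sec:rings}

A function field $K$ over $k$ is a finitely generated extension of transcendence degree one, in any characteristic. Its constants are the elements algebraic over $k$. For a finite set $\calS$ of primes of $K$, the ring $O_{K,\calS}$ consists of the elements without poles outside $\calS$.

\begin{definition}
A \emph{ring of functions} is a subring of some $O_{K,\calS}$ which contains $1$ and a non-constant element.
\end{definition}

\begin{lemma}
\label{le:examples}
Let $R$ be a domain which is finitely generated, but not algebraic, over a subring $Z$. Then $R$ is a ring of functions.
\end{lemma}
\begin{proof}
Let $K$ be the fraction field of $R$, and let $x_1,\ldots,x_d\in R$ be a transcendence basis over $Z$. Let $k$ be the fraction field of $Z[x_2,\ldots,x_d]$, and let $\calS$ be the set of poles of a finite set of generators of $R$ over $Z$.
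\end{proof}

Let $R\subseteq O_{K,\calS}$ be a ring of functions with fraction field $F$. Without changing $R$, we may extend $k$ to its algebraic closure, replace $K$ by its subfield $kF$, and keep in $\calS$ only the poles of elements of $R$. If $m$ is large, every pole of $x$ or of $y$ is a pole of $x^m+y$. Hence some $T\in R$ has a pole at every prime of $\calS$. In characteristic $p$, the equality $K=kF$ shows that some $x\in R$ is not a $p$-th power in $K$. Replacing $T$ by $x+T^{pm}$ for a large $m$, we arrange that $\dd T\neq0$.

\begin{notationassumptions}\hfill
\begin{itemize}
\item $R\subseteq O=O_{K,\calS}$ is a ring of functions, $F$ is its fraction field, and $\Lambda$ is its prime ring, $\Z$ or $\F_p$. The field $k$ is algebraically closed, and $\gamma$ is the genus of $K$.
\item $\delta_\pp(x)=-\ord_\pp x$, with $\delta_\pp(0)=-\infty$. For $x\in K$, we write $\deg x$ for the number of poles of $x$. Zeros and poles are counted with multiplicity unless we say otherwise.
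\item $x\prec y$ means that $\delta_\pp(x)<\delta_\pp(y)$ for all $\pp\in\calS$.
\item An element $g\in R$ is \emph{large} if $1\prec g$. Then $|\calS|\le\deg g$, and all $\deg g$ zeros of $g$ lie outside $\calS$.
\item $T\in R$ is large and $\dd T\ne0$.
\item $m_0$ is an integer greater than every $\delta_\pp(T)$, and $x^*=x^{m_0}+T$.
\end{itemize}
\end{notationassumptions}

\begin{lemma}
\label{le:small}
\begin{enumerate}
\item For every $x\in R$, the element $x^*$ is large and $x\prec x^*$.
\item If $h$ divides $x$ in $O$ and $x\prec h$, then $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\pp\in\calS$, the number $\delta_\pp(x^*)$ equals $m_0\delta_\pp(x)$ if $\delta_\pp(x)>0$, and $\delta_\pp(T)$ otherwise. This gives (1). In (2), the quotient $x/h$ has no poles and vanishes on $\calS$.
\end{proof}

\subsection{Single-Fold Sets and Maps}
Since $T$ is not an $m_0$-th power in $K$, the equations $f_1=f_2=0$ are equivalent to $f_1^{m_0}-Tf_2^{m_0}=0$. We may therefore use finite systems of equations in single-fold definitions. We call a set \emph{single-fold} if it has such a definition. Unknowns may also range over a ring that is free of finite rank over $R$, by taking coordinates. A divisibility or a congruence in a definition introduces the quotient as a new unknown. Our divisors and moduli are never zero divisors, so this quotient is unique.

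\begin{definition}
Let $D\subseteq R^n$. A map $\varphi:D\to R^m$ is \emph{single-fold} if there is a system $E(\bar x,\bar y,\bar z)$ over $R$ which for each $\bar x\in D$ has exactly one solution $(\bar y,\bar z)$, and this solution has $\bar y=\varphi(\bar x)$. Nothing is required for $\bar x\notin D$.
\end{definition}

Polynomial maps, exact division by a non-zero element, and compositions of single-fold maps are single-fold. A single-fold map can be used inside a system without changing the number of solutions, provided the preceding conditions force its argument to lie in $D$.

\begin{lemma}
\label{le:lift}
Let $\varphi,b:D\to R$, where $b$ is single-fold and $\varphi(\bar x)\prec b(\bar x)$. Let $\psi(\bar x,h)$ be a single-fold map, defined for $\bar x\in D$ and large $h\succ b(\bar x)$, with $\psi(\bar x,h)\equiv\varphi(\bar x)\bmod h$. Then $\varphi$ is single-fold.
\end{lemma}
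\begin{proof}
For an unknown $y$ put $h=y^*\,b(\bar x)^*$. Whatever $y$ is, $(\bar x,h)$ lies in the domain of $\psi$. Require $y\equiv\psi(\bar x,h)\bmod h$. Since $y-\varphi(\bar x)\prec h$, the only solution is $y=\varphi(\bar x)$, by Lemma \ref{le:small}.
\end{proof}

\section{Single-Fold Representations of C.E.\ Sets of Integers in Characteristic 0}
\label{sec:zero}

\begin{theorem}
\label{thm:zero}
Let $R$ be any ring of functions of characteristic $0$. Then every c.e.\ subset of $\N^r$ is single-fold over $R$. The map $(n,g)\mapsto g^n$, for $n\in\N$ and large $g$, is also single-fold.
\end{theorem}

\subsection{Pell Equations with a Variable Parameter}
For large $a$, let $R_a=R[X]/(X^2-aX+1)$ and let $\varepsilon$ be the class of $X$. The norm of $u+w\varepsilon$ is $u^2+auw+w^2$. The group of elements of norm one may have rank greater than one, but a single congruence removes the unwanted elements. Put $N=8\gamma+7$.

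\begin{lemma}
\label{le:pell}
Let $a$ be large, and let $\xi\in R$ satisfy $\xi\prec a$. There is an $\eta\in R_a$ of norm one with
\begin{equation}
\label{eq:pell}
\eta\equiv1+\xi(\varepsilon^N-1)\bmod(\varepsilon^N-1)^2
\end{equation}
if and only if $\xi\in\Z$. In that case $\eta=\varepsilon^{N\xi}$, and the quotient in \eqref{eq:pell} is unique.
\end{lemma}
\begin{proof}
If $\xi\in\Z$, then $\varepsilon^{N\xi}$ is a solution by the binomial theorem.

Conversely, let $\eta$ be a solution. Adjoin a root of $X^2-aX+1$ to $K$, obtaining a field $K'$ of genus $\gamma'$. We use the same letters for elements of $R_a$ and their images in $K'$. Let $\calS'$ be the set of primes above $\calS$, and let $d$ be the degree of $a$ in $K'$. Then $|\calS'|\le d$, and $\xi$ has at most $d$ poles. The extension $K'/K$ ramifies only at zeros of $a^2-4$, so the Riemann--Hurwitz formula gives
\[
2\gamma'-2\le4\gamma+d\le(4\gamma+1)d .
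\]
Both $\varepsilon$ and $\eta$ are units outside $\calS'$. On $\calS'$ we have $|\ord\varepsilon|=-\ord a>0$, because $\varepsilon+\varepsilon^{-1}=a$. Hence $\lambda=\varepsilon^N$ has degree $Nd/2$, and all zeros of $\lambda-1$ lie outside $\calS'$.

Consider $\omega=\dd\eta/\eta-\xi\,\dd\lambda/\lambda$. By \eqref{eq:pell}, it is $\lambda-1$ times a differential regular outside $\calS'$. It has at most $2d$ poles in $\calS'$. If $\omega\ne0$, then
\[
2\gamma'-2\ge Nd/2-2d>(4\gamma+1)d,
\]
a contradiction. Thus $\dd\eta/\eta=\xi\,\dd\lambda/\lambda$.

At each prime of $\calS'$, the differential $\dd\lambda/\lambda$ has a simple pole and $\dd\eta/\eta$ has at most a simple pole. Their residues are integers. So $\xi$ has no poles and is a rational constant, say $\xi=m/n$ with $n>0$ and $rm+sn=1$. The function $\eta^n\lambda^{-m}$ is constant, and it equals $1$ at the zeros of $\lambda-1$. Hence $\mu=\eta^r\lambda^s$ satisfies $\mu^n=\lambda$. Also $\mu\equiv1\bmod(\lambda-1)$, so $\deg\mu\ge\deg\lambda=n\deg\mu$. Therefore $n=1$, and $\eta=\lambda^\xi$ in $K'$.

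Finally, the two roots of $X^2-aX+1$ give an embedding of $R_a$ in $K'\times K'$. An element of norm one is determined by its first component, and neither component of $\varepsilon^N-1$ is zero. The remaining assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}
Taking $a=\xi^*$ in Lemma \ref{le:pell} shows that $\Z$ is single-fold. The lemma also shows that $(n,a)\mapsto\varepsilon^{Nn}\in R_a$ is single-fold, for $n\in\Z$ and large $a$.

Let $n\in\Z$ and let $g$ be large. The trace $t$ of $\varepsilon^{Nn}\in R_g$ is a polynomial in $g$ of degree $N|n|$. For an unknown $x$ put
\[
a=g\,x^*t^*,\qquad h=g^2-ag+1 ,
\]
so that $a\prec h$. Write $\varepsilon^{Nn}=u+w\varepsilon$ in $R_a$, and require
\[
x\equiv u+wg\bmod h .
\]
There is a homomorphism $R_a\to R/hR$ sending $\varepsilon$ to $g$. So the congruence says that $x\equiv g^{Nn}$ if $n\ge0$, and that $xg^{N|n|}\equiv1$ if $n<0$. In each case both sides are $\prec h$, so the congruence is an equality. The second equality is impossible, since $g$ has a zero outside $\calS$. Thus $\N$ is single-fold (take $g=T$), and so is the map $(n,g)\mapsto g^{Nn}$.

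Next, $g^n$ is the only $z$ with $z^N=g^{Nn}$ and $z\equiv1\bmod(g-1)$. Also $2^n$ is the only $y\in\Z$ with $y\equiv T^n\bmod(T-2)$. By Matiyasevich's theorem \cite{Mat77}, in the form given in \cite[\S2]{CO26}, for each c.e.\ set $B\subseteq\N^r$ there is an integer polynomial $D$ such that $D(\bar b,\bar x,n,2^n)=0$ has exactly one solution $(\bar x,n)$ in natural numbers if $\bar b\in B$, and none otherwise. Hence $B$ is single-fold over $R$. \qed

\section{Single-Fold Representations of C.E.\ Sets of Integers in Positive Characteristic}
\label{sec:p}

\begin{notationassumptions}\hfill
\begin{itemize}
\item $R$ has characteristic $p$, and $F$ is finitely generated.
\item $L=\F_{p^\ell}$, $R_L$, $\theta$, $\theta'$ and the norm $\Nm$ are as in Section \ref{app:L}.
\item $C=4\gamma+14$, and $q_0=p^r$ satisfies $2\ell\mid r$ and $q_0-2\gamma-2>(C+1)\sqrt{q_0}$.
\item $\calQ=\{1,q_0,q_0^2,\ldots\}$.
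\end{itemize}
\end{notationassumptions}

\begin{theorem}
\label{thm:p}
There is an injection $\iota$ of $\N$ into a power of $R$ under which the image of every c.e.\ relation on $\N$ is single-fold. Moreover, the map $(\iota(q),y)\mapsto y^q$, for $q\in\calQ$ and $y\in R$, is single-fold.
\end{theorem}

The plan goes back to Denef \cite{Den79} and Pheidas \cite{Phe91}: define Frobenius powers, and then recover multiplication of exponents from divisibility. Frobenius congruences like the one in Lemma \ref{le:Zq} appear in \cite{Dem07} and \cite{PV26}. Our task is to make all witnesses unique.

\subsection{Frobenius Powers}

\begin{lemma}
\label{le:frob}
Fix $e\in\{3,4\}$ prime to $p$. Let $g$ be large, with $\dd g\ne0$. The conditions
\[
w^e-g^e=u^p-u,\qquad g\mid u,\qquad (g^{q_0}-g)\mid(w-g)
\]
have a solution $u$ if and only if $w=g^q$ for some $q\in\calQ$. The solution is then unique.
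\end{lemma}
\begin{proof}
If $w=g^{p^s}$ with $r\mid s$, take $u=\sum_{i<s}g^{ep^i}$. The first condition determines $u$ modulo $\F_p$, and the second then determines it completely.

Conversely, assume the conditions and put $d=\deg g$. The function $w$ takes the values $0$ and $1$, so it is not constant. Write $w=w_0^{p^s}$ with $w_0\in O$ and $\dd w_0\neq0$. Then $w_0^e-g^e=u_0^p-u_0$, where $u_0=u-\sum_{i<s}w_0^{ep^i}$. For $y=g^e-u_0$ we obtain
\[
e\,w_0^{e-1}\dd w_0=\dd y,\qquad \deg y\le ed+\tfrac e2(\deg w_0+d).
\]
Sum the orders of the two differentials over the distinct poles of $w_0$. There are at most $d$ of these, and $\dd w_0$ is regular elsewhere. So
\[
-(e-1)\deg w_0+2\gamma-2\ge-\deg y-d ,
\]
and it follows that $\deg w_0\le Cd$.

The differential $\dd(g^{q_0}-g)=-\dd g$ has at most $2\gamma-2+2d$ zeros. Hence $g^{q_0}-g$ has at least $(q_0-2\gamma-2)d$ distinct zeros. At each of them $w_0^{p^s}$ and $g$ take the same value in $\F_{q_0}$. Choose $t\equiv s\bmod r$ with $|t|\le r/2$. Then $w_0^{p^t}-g$ (if $t\ge0$) or $w_0-g^{p^{-t}}$ (if $t<0$) vanishes at all these points. Its degree is at most $(C+1)\sqrt{q_0}\,d$, so it is zero. Since $\dd w_0$ and $\dd g$ are non-zero, $t=0$. Thus $w_0=g$ and $r\mid s$.
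\end{proof}

\begin{corollary}
\label{cor:frob}
The set $\{T^q:q\in\calQ\}$ is single-fold. So is the map $(T^q,y)\mapsto y^q$, for $y\in R_L$.
\end{corollary}
\begin{proof}
The first assertion is the case $g=T$. Let $h$ be large and put $g=1+Th^p$. Both $g$ and $gT$ are large and have non-zero differentials. Given $T^q$, use Lemma \ref{le:frob} to require that $w=g^{q'}$ and $wT^q=(gT)^{q''}$ for some $q',q''\in\calQ$. Orders at a zero of $T$ give $q''=q$, and then $q'=q$. Now $h^q$ is the only $x$ with $1+T^qx^p=w$.

Every $y\in R$ is the difference of the large elements $y+y^*$ and $y^*$, so we obtain $y^q$. On $R_L$ the map acts coordinatewise, since $L\subseteq\F_{q_0}$.
\end{proof}

In particular $T^{qq'}=(T^q)^{q'}$ is a single-fold function of $T^q$ and $T^{q'}$.

\subsection{Codes for Natural Numbers}
Put $\alpha=1+\theta T$, $\beta=1+\theta'T$ and $\tau=\alpha/\beta$. Fix $q_1\in\calQ$ greater than $4(\deg T)^2$ and $(4\gamma+2)^2$.

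\begin{lemma}
\label{le:Zq}
Let $q\in\calQ$ and $Q=q_1q$. An element $z\in R_L$ has the form $\alpha^n\beta^{q-n}$ with $0\le n\le q$ if and only if the following hold in $R_L$:
\[
z\mid(\alpha\beta)^q,\qquad T\mid(z-1),\qquad \Nm z=(\Nm\alpha)^q,\qquad (T^Q-T)\mid(z^Q-z).
\]
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. By Lemma \ref{le:L}, the norm equation gives $\delta_\pp(z)=q\delta_\pp(T)$ on $\calS$. Let $f(T,Z)$ be the monic minimal polynomial of $z$ over $k(T)$, of degree $m\le\deg T$ in $Z$. It is separable, since $\dd T\neq0$. Its coefficients are polynomials in $T$ of degree at most $mq<Q$, and its discriminant has degree at most $m^2q\le Q/4$.

For $c\in\F_Q$, the roots of $f(c,Z)$ are values of $z$ at zeros of $T-c$. By the last condition they lie in $\F_Q$. Interpolation now shows that $f\in\F_Q[T,Z]$. The curve $f=0$ is absolutely irreducible, has geometric genus at most $\gamma$, and has at least $3mQ/4$ smooth points over $\F_Q$. By the Hasse--Weil bound it has at most $Q+1+2\gamma\sqrt Q<3Q/2$ of them. Hence $m=1$. So $z$ is a polynomial in $T$ of degree $q$ which divides $(\alpha\beta)^q$ and has constant term $1$.
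\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
For $n\in\N$, let $q=q(n)\in\calQ$ satisfy $q\le n+1<q_0q$, and set
\[
\iota(n)=\bigl(T^q,\ \alpha^n\beta^{q_0q-n}\bigr).
\]
A pair $(T^q,z)$ is such a code exactly when $z$ satisfies Lemma \ref{le:Zq} for $q_0q$ and $\alpha^q\beta^2\mid\alpha z$. By Corollary \ref{cor:frob}, the set $\iota(\N)$ is single-fold.

Call $(A,B)$ a \emph{fraction for} $a\in\N$ if $A\in L[T]$, $B$ is a power of $\beta$, and $A/B=\tau^a$. Single-fold maps give a fraction for $n$ from $\iota(n)$, and a fraction for $q$ from $T^q$. Multiplying two fractions adds their exponents. Raising a fraction to a power $Q\in\calQ$ multiplies its exponent by $Q$. Equality of exponents is tested by cross-multiplication. Hence the graph of addition on codes is single-fold, and so is the map $\iota(q)\mapsto T^q$ for $q\in\calQ$. This gives the last assertion of the theorem.

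For multiplication, let $\iota(n)$, $\iota(m)$, $\iota(s)$ be given. Put $Q=q_0^4\,q(n)q(m)q(s)$, so that $|s-nm|<Q/2$. Form fractions $(A,B)$ for $a=Q+n$ and $(A',B')$ for $a'=mQ+s$. We claim that $s=nm$ if and only if $A-B$ divides $B(A'-B')$. The quotient in question is
\[
B'\,(\tau^{a'}-1)/(\tau^a-1).
\]
If $s=nm$, then $a'=ma$ and the quotient lies in $L[T]$. Conversely, if it lies in $R_L$, then it lies in $O\cap k(T)=k[T]$. Since $a'-ma=s-nm$, every finite zero of $\tau^a-1$ on the $T$-line is then a zero of $\tau^{s-nm}-1$, of at least the same multiplicity. On the $T$-line $\tau$ has degree one. The zeros of $\tau^a-1$ have equal multiplicities, with sum $a$, and $T=0$ is one of them. So $\tau^{s-nm}-1$ has at least $a/2>|s-nm|$ zeros, and $s=nm$.

Thus addition and multiplication have single-fold graphs on $\iota(\N)$. By \cite{OA26} (see also \cite[Theorem 1.1]{CO26}), each c.e.\ relation on $\N$ is defined by an integer polynomial having exactly one witness in natural numbers for each member. Translating this polynomial equation into codes completes the proof.
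\end{proof}

\section{Single-Fold Evaluation of Polynomials in One Variable}
\label{sec:one}

In this section $R$ has characteristic $0$, or $F$ is finitely generated. We represent $n\in\N$ by $n$ itself in characteristic $0$, and by $\iota(n)$ in characteristic $p$. Polynomials over $\Lambda$ and other finite objects are represented by their numbers in an effective enumeration. By Theorems \ref{thm:zero} and \ref{thm:p}, every computable operation on such objects is single-fold.

\begin{theorem}
\label{thm:one}
The map $(P,y)\mapsto P(y)$, for $P\in\Lambda[X]$ and $y\in R$, is single-fold.
\end{theorem}

Call a computable family $(P_n)$ in $\Lambda[X]$ \emph{evaluable} if $(n,g)\mapsto P_n(g)$ is single-fold for large $g$. Evaluable families are closed under sums, products, exact quotients and computable changes of index. We first show that the family of all polynomials is evaluable.

\subsection{Characteristic 0}
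By Theorem \ref{thm:zero}, the integers and the powers of $X$ are evaluable.

\begin{lemma}
\label{le:rigid}
Let $g$ be large, and let $G\in\Z[X]$ be non-zero of degree $D$. Put $\nu=2D+2\gamma+2$. If $W_1$ and $W_2$ divide $G(g)$ in $O$ and $W_1\equiv W_2\bmod g^\nu$, then $W_1=W_2$.
\end{lemma}
\begin{proof}
Put $Y=W_1/W_2$ and $d=\deg g$. At a zero $\pp$ of $g$ we have $\ord_\pp(Y-1)\ge(\nu-D)\ord_\pp g$. So $\dd Y/Y$ has at least $(\nu-D-1)d$ zeros. Its poles are simple and lie in $\calS$ or among the zeros of $G(g)$, so there are at most $(D+1)d$ of them. The difference is $2\gamma d>2\gamma-2$. Hence $Y$ is constant, and its value is $1$.
\end{proof}

Put $\nu_0=2\gamma+2$.

\begin{lemma}
\label{le:cyclo}
The polynomials $M\in\Z[X]$ with $M\mid1-X^u$ and $M\equiv1\bmod X^{\nu_0}$, indexed by the pairs $(u,M)$ with $u\geq1$, form an evaluable family.
\end{lemma}
\begin{proof}
Put $c=3u$. The element $W=M(g)$ satisfies
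\[
W\mid1-g^u,\qquad W\equiv1\bmod g^{\nu_0},\qquad W\equiv M(c)\bmod(g-c).
\]
Let $W$ be any solution. Since $g$ is large, $O$ is the integral closure of $k[g]$ in $K$, and is free of rank $d=\deg g$ over it. The norm of $W$ is $A(g)$ for some $A\in k[X]$. The two congruences give $A(0)=1$ and $A(c)=M(c)^d$. Therefore
\[
A=\prod_{\zeta^u=1}(1-\zeta X)^{n_\zeta},
\]
where $n_\zeta\le d$ is the number of zeros of $W$ among the zeros of $1-\zeta g$. Write $M=\prod_{\zeta\in I}(1-\zeta X)$. Then
\[
\prod_{\zeta\notin I}(1-\zeta c)^{n_\zeta}=\prod_{\zeta\in I}(1-\zeta c)^{d-n_\zeta}.
\]
By Lemma \ref{le:coprime} all exponents here are zero. So $W$ and $M(g)$ have the same zeros outside $\calS$, with the same multiplicities. Their quotient is a unit of $O$ congruent to $1$ modulo $g^{\nu_0}$. It equals $1$ by Lemma \ref{le:rigid} with $G=1$.
\end{proof}

\begin{lemma}
\label{le:divder}
Let $(G_n)$ be an evaluable family of non-zero polynomials.
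\begin{enumerate}
\item Every computable family $(P_n)$ with $P_n\mid G_n$ in $\Z[X]$ is evaluable.
\item The family of derivatives $(G_n')$ is evaluable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\nu=2\deg G_n+2\gamma+2$. By Lemma \ref{le:dense} we can compute $M$ as in Lemma \ref{le:cyclo} with $M\equiv1+X^{\nu_0}P_n\bmod X^{\nu_0+\nu}$. The polynomials $J_n=(M-1)/X^{\nu_0}$ are evaluable, and $J_n\equiv P_n\bmod X^\nu$. By Lemma \ref{le:rigid}, the only $W$ with $W\mid G_n(g)$ and $W\equiv J_n(g)\bmod g^\nu$ is $P_n(g)$.

(2) Apply Lemma \ref{le:lift} with $b=g^{1+\deg G_n}$ and $\psi=(G_n(g+h)-G_n(g))/h$. Here $g+h$ is large because $g\prec h$.
\end{proof}

\begin{proposition}
\label{prop:allzero}
In characteristic $0$, the family of all polynomials in $\Z[X]$ is evaluable.
\end{proposition}
\begin{proof}
Let $\Phi_i$ be the $i$-th cyclotomic polynomial. For $D\geq0$ put $\Psi=\Phi_1\cdots\Phi_{D+1}$ and $\Psi_i=\Psi\Phi_i'/\Phi_i$. Any product $M=\prod_{i\le D+1}\Phi_i^{e_i}$ with $e_i\ge0$ divides some $(1-X^u)^m$. The latter polynomials are evaluable because $1-g^u$ is large. By Lemma \ref{le:divder} the products $M$ and their derivatives are evaluable, and hence so are the polynomials
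\[
\Psi M'/M=\sum_{i\le D+1}e_i\Psi_i .
\]
Taking differences, we may allow arbitrary $e_i\in\Z$. All of this is uniform in $D$.

Now let $P\ne0$ have degree $D$. The $D+1$ polynomials $\Psi_i$ are linearly independent over $\Q$, as reduction modulo each $\Phi_i$ shows. Their images in $\Q[X]/(P)$ are dependent. After clearing denominators we can compute integers $e_i$ for which $\sum e_i\Psi_i$ is a non-zero multiple of $P$ in $\Z[X]$. By Lemma \ref{le:divder}(1), the non-zero polynomials are evaluable. Every polynomial is a difference of two of them.
\end{proof}

\subsection{Positive Characteristic}
We keep the notation of Section \ref{sec:p}.

\begin{lemma}
\label{le:pin}
Let $(P_n)$ be a computable family in $\F_p[X]$. Suppose there are evaluable families $(\Theta_{n,\nu})$ and $(J_{n,\nu})$ with $\deg\Theta_{n,\nu}>\nu$ and $P_n\equiv J_{n,\nu}\bmod\Theta_{n,\nu}$. Then $(P_n)$ is evaluable.
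\end{lemma}
\begin{proof}
Let $s=|\calS|$. Compute $Q\in\calQ$, $Q>1$, such that the non-zero polynomials $X^{s+1}P_n+X^i$, $0\le i\le s$, all divide $G=(X^Q-X)^Q$. Theorem \ref{thm:p} lets us evaluate $G$. With $\nu=2Q^2$, require
\[
(g^{s+1}W+g^i)\mid G(g)\quad(0\le i\le s),\qquad W\equiv J_{n,\nu}(g)\bmod\Theta_{n,\nu}(g).
\]
The element $P_n(g)$ is a solution. For any solution $W$, the $s+1$ elements $W_i=g^{s+1}W+g^i$ have large differences. So each prime of $\calS$ is a zero of at most one of them, and some $W_i$ has no zero in $\calS$. Then $\deg W\le\deg W_i\le Q^2\deg g$. The difference of two solutions thus has degree at most $\nu\deg g$. It is divisible by $\Theta_{n,\nu}(g)$, which has more zeros than this outside $\calS$. So the difference is zero.
\end{proof}

\begin{proposition}
\label{prop:allp}
In characteristic $p$, the family of all polynomials in $\F_p[X]$ is evaluable.
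\end{proposition}
\begin{proof}
We apply Lemma \ref{le:pin} three times. For $q\in\calQ$ with $q>1$, the polynomial $J=X^{(q^n-1)/(q-1)}$ is congruent to $X^n$ modulo $X^q-X$. Its value $J(g)$ is the only $x$ with
\[
x^qg=xg^{q^n},\qquad x\equiv1\bmod(g-1).
\]
Hence the powers $X^n$ are evaluable, and so are the powers $(1+X)^n$.

Put $b=q_0-1$. Since $q_0$ is a square, $b$ is odd or divisible by $4$. Therefore $q_0=1+b$ has order $b^{t-1}$ modulo $b^t$, and its powers represent all classes congruent to $1$ modulo $b$. For $P=\sum a_iX^i$, with integers $0\le a_i<p$, and for $\kappa\in\N$, put
\[
M=\prod_i\bigl(1+X^{1+b(\kappa+i)}\bigr)^{a_i}.
\]
Given $t\geq1$, compute $s_i$ with $q_0^{s_i}\equiv1+b(\kappa+i)\bmod b^t$. Then
\[
M\equiv(1+X)^{\sum a_iq_0^{s_i}}\bmod(X^{b^t}-1).
\]
Hence the polynomials $M$ are evaluable. Finally,
\[
(M-1)/X^{1+b\kappa}\equiv P(X^b)\bmod X^{1+b\kappa},
\]
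so the polynomials $P(X^b)$ are evaluable. Every polynomial has the form $\sum_{i<b}X^iP_i(X^b)$, and $b$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Apply Lemma \ref{le:lift} with $\psi=P(y+h)$ and the bound $(y^*)^n$, where $n$ is the least positive integer greater than $\deg P$. The element $y+h$ is large, so both maps are single-fold by Proposition \ref{prop:allzero} or \ref{prop:allp}.
\end{proof}

\section{Single-Fold Definitions of All C.E.\ Sets over Rings of Functions}
\label{sec:main}

In this section $F$ is finitely generated, say by $x_1,\ldots,x_r\in R$. A tuple $(P_1,\ldots,P_n,Q)$ of polynomials over $\Lambda$ with $Q(\bar x)\ne0$ is a \emph{name} of the point $(P_i(\bar x)/Q(\bar x))_i$ of $F^n$. Finitely generated fields are computable, so the set of names and the equality of the points named are decidable. A subset of $R^n$ is c.e.\ if the set of names of its elements is c.e. When $R$ has a computable presentation, this agrees with the notion given by any such presentation.

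\begin{theorem}
\label{thm:main}
Let $R$ be a ring of functions, of any characteristic, whose fraction field is finitely generated. Then every c.e.\ subset of $R^n$ has a single-fold Diophantine definition over $R$.
\end{theorem}

\subsection{Outline of the Proof}
We must evaluate polynomials in several variables. Substituting a high power of one variable for another gives a congruence with a polynomial in fewer variables. To use this congruence we need a bound on the unknown value. We obtain the bound from the reduced norm of a cyclic algebra, much as Denef \cite{Den78} obtains bounds from sums of squares. The main point is to place an arbitrary polynomial inside an element whose reduced norm is a product of polynomials in one variable. The product \eqref{eq:Z} that does this is modeled on the nonlinear Fourier transform, whose linear term is an ordinary Fourier series (see \cite{TT12}).

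We use the notation of Sections \ref{app:L} and \ref{app:cyclic}.

\subsection{Polynomials in Several Variables}

\begin{lemma}
\label{le:Z}
From $P\in\Lambda[Y_1,\ldots,Y_r]$ one can compute an element $Z=\sum_{t<\ell}Z_tj^t$ of $\calD(\Lambda[\bar Y,H],H)$ and a polynomial $U\in\Lambda[\bar Y]$ with the following properties.
\begin{enumerate}
\item $Z_1\equiv UP\bmod H$.
\item $\Nrd Z$ and $U$ are given as products of one-variable polynomials over $\Lambda$, with one factor for each variable.
\item $U$ has no zero in $R^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $n$ so that $P$ has degree at most $\ell n$ in each variable. For $\bar e\in\{0,\ldots,\ell n\}^r$ put
\[
B_{\bar e}=\prod_{i=1}^r(1+\theta Y_i)^{e_i}(1+\theta'Y_i)^{\ell n-e_i},
\qquad
\Delta=\prod_{i=1}^r\Nm(1+\theta Y_i)^n .
\]
Then $\Nm B_{\bar e}=\Delta^\ell$ for every $\bar e$. Since $\theta\ne\theta'$, the $B_{\bar e}$ form an $L$-basis of the polynomials of degree at most $\ell n$ in each variable. Compute $c_{\bar e}\in O_L$ and a non-zero $m\in\Lambda$ with $mP=\sum c_{\bar e}B_{\bar e}$. Taking the $E=(\ell n+1)^r$ factors in lexicographic order, set
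\begin{equation}
\label{eq:Z}
Z=\prod_{\bar e}\bigl(\Delta+c_{\bar e}B_{\bar e}\,j\bigr),\qquad U=m\Delta^{E-1}.
\end{equation}
The element $\Delta$ is central and $j^\ell=H$, so $Z_1\equiv\Delta^{E-1}\sum c_{\bar e}B_{\bar e}=UP\bmod H$. By \eqref{eq:nrd},
\[
\Nrd Z=\Delta^{\ell E}\prod_{\bar e}\bigl(1+H\,\Nm c_{\bar e}\bigr).
\]
This proves (1) and (2). Part (3) holds because $\theta\notin F$.
\end{proof}

\begin{lemma}
\label{le:evalZ}
The map $(P,\bar y,g)\mapsto Z(\bar y,g)\in\calD(R,g)$ is single-fold on the triples for which $g$ is large, $y_i\prec g$ for all $i$, and $\ell\nmid\delta_\pp(g)$ for all $\pp\in\calS$.
\end{lemma}
\begin{proof}
Put $Z^{(0)}=Z$. For $i=1,\ldots,r$, let $n_i$ be one more than the total degree of $\Nrd Z^{(i-1)}$. Obtain $Z^{(i)}$ from $Z^{(i-1)}$ by substituting $H^{n_i}$ for $Y_i$. Write $z^{(i)}=Z^{(i)}(\bar y,g)$. By Lemma \ref{le:Z}(2) and Theorem \ref{thm:one}, each $\Nrd z^{(i)}$ is a single-fold function of $(P,\bar y,g)$. So is $z^{(r)}$, because the coordinates of $Z^{(r)}$ lie in $\Lambda[H]$.

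Suppose that $z^{(i)}$ is single-fold, where $i\ge1$. The element $z=z^{(i-1)}$ of $\calD(R,g)$ satisfies
\[
\Nrd z=\Nrd z^{(i-1)},\qquad z\equiv z^{(i)}\bmod(g^{n_i}-y_i).
\]
For any solution $z=\sum z_tj^t$ and any $\pp\in\calS$, Lemma \ref{le:aniso} gives
\[
\ell\,\delta_\pp(z_t)\le\delta_\pp(\Nrd z)\le(n_i-1)\delta_\pp(g).
\]
Hence $z_t\prec g^{n_i}-y_i$ for all $t$, and the solution is unique by Lemma \ref{le:small}. So $z^{(i-1)}$ is single-fold. After $r$ steps we reach $z^{(0)}$.
\end{proof}

\begin{proposition}
\label{prop:several}
For each $r$, the map $(P,\bar y)\mapsto P(\bar y)$, for $P\in\Lambda[Y_1,\ldots,Y_r]$ and $\bar y\in R^r$, is single-fold.
\end{proposition}
\begin{proof}
Let $n$ be the least positive integer greater than the total degree of $UP$, and put $b=(y_1^*\cdots y_r^*)^n$. Then $(UP)(\bar y)\prec b$. For $h\succ b$, the element $g=Th^\ell$ satisfies the hypotheses of Lemma \ref{le:evalZ}, since $\ell\nmid\delta_\pp(T)$. Let $\psi$ be the coordinate of $Z_1(\bar y,g)\in R_L$ at the basis element $1$. By Lemma \ref{le:Z}(1), $\psi\equiv(UP)(\bar y)\bmod h$. So $(UP)(\bar y)$ is single-fold by Lemma \ref{le:lift}. Finally, $U(\bar y)$ is non-zero and is single-fold by Theorem \ref{thm:one}, and we divide by it.
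\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A\subseteq R^n$ be c.e. Let $I$ be the set consisting of the first name of each element of $A$. Equality of the points named is decidable, so $I$ is c.e., and hence single-fold. Consider the conditions
\[
(P_1,\ldots,P_n,Q)\in I,\qquad Q(\bar x)\,a_i=P_i(\bar x)\quad(1\le i\le n).
\]
Exactly one name satisfies them if $\bar a\in A$, and none does otherwise. By Proposition \ref{prop:several}, all other witnesses are determined by the name.
\end{proof}

\subsection{Consequences}
Together with Lemma \ref{le:examples}, the theorem gives the following.

\begin{corollary}
Every c.e.\ relation has a single-fold Diophantine definition over each of these rings:
\begin{enumerate}
\item a finitely generated domain which is not algebraic over its prime ring;
\item $Z[T_1,\ldots,T_r]$, where $r\ge1$ and $Z$ is a subring of a finitely generated field;
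\item $O_{K,\calS}$, where $K$ is a function field over a finitely generated field and $\calS$ is finite and non-empty.
\end{enumerate}
\end{corollary}

The next statement is the analog of Smory\'nski's theorem \cite{Smo77} on exponential equations. Its last part was proved in \cite{MS} for $O_k[T]$ with $k$ totally real.

\begin{corollary}
Let $R$ be a computable ring as in Theorem \ref{thm:main}, and let $\mathfrak M\subseteq\{0,1,\ldots,\aleph_0\}$ be non-empty. The set of polynomials over $R$ whose number of zeros in $R$ lies in $\mathfrak M$ is c.e.\ if and only if $\mathfrak M=\{\kappa:\kappa\ge m\}$ for some finite $m$. The set of polynomials with infinitely many zeros is $\Pi^0_2$-complete.
\end{corollary}
\begin{proof}
Let $(W_e)$ be the standard list of c.e.\ sets. Let $f(A,Y,\bar X)$ be a single-fold definition of $\{(T^e,T^y):y\in W_e\}$. Then $f(T^e,Y,\bar X)$ has exactly $|W_e|$ zeros. By the Rice--Shapiro theorem, $\{e:|W_e|\in\mathfrak M\}$ is c.e.\ only for $\mathfrak M$ of the stated form. Also $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete. For the converse and the upper bound, note that having at least $m$ zeros is a c.e.\ property, uniformly in $m$.
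\end{proof}

\section{Polynomial Rings over Infinite Algebraic Extensions of $\Q$}
\label{sec:alg}

Let $\overline\Q$ be the field of algebraic numbers and $\A$ the field of real algebraic numbers, with their usual computable presentations. Diophantine sets of polynomials over real and $p$-adic algebraic fields were studied by Degroote and Demeyer \cite{DD14}. When witnesses are counted, the fields $\overline\Q$ and $\A$ behave differently.

\begin{theorem}
\label{thm:alg}
\begin{enumerate}
\item Over $\overline\Q[T]$, every Diophantine set is single-fold. These sets are exactly the c.e.\ sets that are stable under $\mathrm{Gal}(\overline\Q/E)$ for some number field $E$.
\item Over $\A[T]$, every c.e.\ set has a Diophantine definition with exactly two witnesses for each element. The set of squares has no single-fold definition.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{le:algconst}
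Let $R$ be $\overline\Q[T]$ or $\A[T]$. The map $(P,\mu,c)\mapsto P(T,c)$ is single-fold, where $P\in\Q[X,Y]$, $0\neq\mu\in\Z[Y]$, and $c\in R$ is a root of $\mu$.
\end{lemma}
\begin{proof}
After multiplying $P$ by an integer and adding a power of $X$, we may assume that $P\in\Z[X,Y]$ is monic in $X$. Let $G\in\Z[X]$ be a non-zero integer multiple of $\prod_{\mu(c')=0}P(X,c')$, and let $\nu=1+\deg G$. Comparing degrees, we see that $P(T,c)$ is the only $W$ with
\[
W\mid G(T),\qquad W\equiv P(T,T^\nu)\bmod(T^\nu-c).
\]
The elements $G(T)$, $T^\nu$ and $P(T,T^\nu)$ are single-fold by Theorem \ref{thm:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
(1) A Diophantine set is c.e., and is stable under the automorphisms fixing the coefficients of its definition. Conversely, let $A\subseteq R^n$ be c.e.\ and stable under $\mathrm{Gal}(\overline\Q/E)$, where $E=\Q(c_0)$. From each orbit take the first element $\bar a$ in a fixed enumeration. Compute a generator $c$ over $\Q$ of the field generated by $c_0$ and the coefficients of $\bar a$. Compute also an irreducible $\mu\in\Z[Y]$ with root $c$, and polynomials $P_i$ over $\Q$ with $P_0(T,c)=c_0$ and $P_i(T,c)=a_i$ for $i\geq1$.

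This gives one tuple $(\mu,P_0,\ldots,P_n)$ for each orbit. The tuples of the orbits in $A$ form a c.e.\ set $I$. The roots $c'$ of $\mu$ with $P_0(T,c')=c_0$ correspond to the $E$-embeddings of $\Q(c)$, and so correspond bijectively to the points of the orbit. Hence the conditions
\[
(\mu,P_0,\ldots,P_n)\in I,\qquad\mu(c')=0,\qquad P_0(T,c')=c_0,\qquad y_i=P_i(T,c')\quad(1\le i\le n)
\]
give a single-fold definition of $\bar y\in A$, by Lemma \ref{le:algconst}.

(2) For each $\bar a$ in a c.e.\ set, compute $c$, $\mu$ and $P_1,\ldots,P_n$ as above with $E=\Q$. Compute also rational numbers $s<c<s'$ such that $c$ is the only root of $\mu$ in $[s,s']$. Use the same definition, with one tuple of data for each $\bar a$, and with the condition on $P_0$ replaced by $(c'-s)(s'-c')=w^2$. This forces $c'=c$ and leaves exactly two choices of $w$.

Suppose that the squares have a single-fold definition, with coefficients in $E[T]$ for a number field $E\subset\A$. Choose a prime $p$ with $\sqrt p\notin E$. The positive number $\sqrt p$ is a square in $\A$. Let $E'\subset\A$ be generated over $E(\sqrt p)$ by the coefficients of its witness. A real embedding of $E'$ fixing $E(\sqrt p)$ sends this witness to a witness, so it is the identity. The non-real embeddings over $E(\sqrt p)$ come in conjugate pairs, so $[E':E(\sqrt p)]$ is odd.

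A real polynomial of odd degree has a real root. Hence the $E$-embedding $\sqrt p\mapsto-\sqrt p$ extends to a real embedding of $E'$. It produces a witness for $-\sqrt p$, which is not a square in $\A[T]$. This is a contradiction.
\end{proof}

\section{Appendix}

We prove here the algebraic facts used above. They do not depend on Sections \ref{sec:zero}--\ref{sec:alg}.

\subsection{Roots of Unity}

\begin{lemma}
\label{le:coprime}
Let $u\geq1$ and $c=3u$. The algebraic integers $1-\zeta c$, where $\zeta^u=1$, are pairwise coprime non-units.
\end{lemma}
\begin{proof}
All their conjugates have absolute value at least $2$. If $\zeta\ne\zeta'$, then $\zeta-\zeta'$ divides $u$. So a prime ideal containing $1-\zeta c$ and $1-\zeta'c$ would contain $uc$, hence $c$, hence $1$.
\end{proof}

\begin{lemma}[Demeyer \cite{Dem10}]
\label{le:dense}
Let $V\in\Z[X]$ with $V(0)=1$, and let $\nu\ge1$. One can compute $u\geq1$ and a divisor $M$ of $1-X^u$ in $\Z[X]$ with $M\equiv V\bmod X^\nu$.
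\end{lemma}
\begin{proof}
Start with $M=1$ and correct the coefficients of $X,X^2,\ldots,X^{\nu-1}$ in turn. For an odd prime $q$ we have $\Phi_q(\pm X^i)\equiv1\pm X^i\bmod X^{i+1}$. The roots of this polynomial are distinct roots of unity of order divisible by $q$. Multiply $M$ by such factors, each time choosing $q$ prime to the orders of all roots used so far.
\end{proof}

\subsection{A Constant Extension}
\label{app:L}

\begin{lemma}
\label{le:L}
Suppose that $F$ is finitely generated. There are an odd prime $\ell$, dividing none of the numbers $\delta_\pp(T)$ with $\pp\in\calS$, and a cyclic extension $L\subset k$ of the prime field of degree $\ell$, such that $[FL:F]=\ell$ and
\[
\delta_\pp(\sigma z)=\delta_\pp(z)\qquad(z\in FL,\ \sigma\in\mathrm{Gal}(FL/F),\ \pp\in\calS).
\]
\end{lemma}
\begin{proof}
The smooth projective curve of $K$, the points of $\calS$, uniformizers at these points, and generators of $F$ are all defined over some finitely generated field $k_0\subseteq k$. The Laurent expansions of elements of $F$ at the points of $\calS$ then have coefficients in $k_0$. The algebraic closure of the prime field in $k_0$ has finite degree. Choose an odd prime $\ell$ greater than this degree and than all $\delta_\pp(T)$. Let $L$ be any cyclic extension of the prime field of degree $\ell$. It is linearly disjoint from $k_0$. So $\mathrm{Gal}(k_0L/k_0)$, acting on the coefficients of Laurent series, fixes $F$ and induces $\ell$ distinct automorphisms of $FL$. These automorphisms preserve orders.
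\end{proof}

Fix such an $L$ and a generator $\sigma$ of its Galois group. Let $O_L$ be the integral closure of $\Lambda$ in $L$, and fix a $\Lambda$-basis of $O_L$ containing $1$. Fix $\theta\in O_L\setminus\Lambda$ and put $\theta'=\sigma\theta$. For a commutative $\Lambda$-algebra $A$, put $A_L=A\otimes_\Lambda O_L$ and $\Nm z=\prod_{s<\ell}\sigma^sz$ for $z\in A_L$. By Lemma \ref{le:L}, we may identify $R_L$ with the subring $R\,O_L$ of $O$.

\subsection{Cyclic Algebras}
\label{app:cyclic}
For $H\in A$, let
\[
\calD(A,H)=\bigoplus_{t=0}^{\ell-1}A_L\,j^t,\qquad jz=\sigma(z)j\quad(z\in A_L),\qquad j^\ell=H .
\]
Let $\Nrd z$ be the determinant of right multiplication by $z$ on this free left $A_L$-module. For $z=\sum z_tj^t$, the matrix entry in row $s$ and column $s+t\bmod\ell$ is $\sigma^s(z_t)$ if $s+t<\ell$, and $H\sigma^s(z_t)$ otherwise. Thus $\Nrd$ is multiplicative, and is given by a fixed polynomial in $H$ and the coordinates of $z$. Since $\ell$ is odd,
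\begin{equation}
\label{eq:nrd}
\Nrd(x+yj)=\Nm x+H\,\Nm y\qquad(x,y\in A_L).
\end{equation}

\begin{lemma}
\label{le:aniso}
Let $g$ be large, and let $\pp\in\calS$ satisfy $\ell\nmid\delta_\pp(g)$. For $z=\sum z_tj^t\in\calD(R,g)$,
\[
\delta_\pp(\Nrd z)=\max_t\bigl(\ell\,\delta_\pp(z_t)+t\,\delta_\pp(g)\bigr).
\]
\end{lemma}
\begin{proof}
We may assume that $z\neq0$. Extend $\delta_\pp$ to $K(g^{1/\ell})$. After conjugating the matrix of $z$ by a diagonal matrix of powers of $g^{1/\ell}$, the entry in row $s$ and column $s+t\bmod\ell$ becomes $\sigma^s(z_t)g^{t/\ell}$. By Lemma \ref{le:L}, its value under $\delta_\pp$ is $\delta_\pp(z_t)+t\delta_\pp(g)/\ell$, independently of $s$. For the $t$ with $z_t\ne0$, these numbers are distinct modulo $\Z$. If $t_0$ gives the largest, the permutation $s\mapsto s+t_0$ contributes the unique dominant term of the determinant.
\end{proof}

\end{document}
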